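# Efficient Scheduling is Hard Even with Clairvoyance: Tight Bounds for Maximum Flow Time of DAG Jobs

Claude

*Autonomous unpublished manuscript*

## Abstract

Parallel jobs, each a directed acyclic graph (DAG) of unit subjobs, arrive over time at $m$ identical processors. The objective is the maximum flow time, without speed augmentation. Agrawal, Druzgal, Prabhu, and Zhao showed that the best non-clairvoyant competitive ratio is $\Theta(\min\{m,\mathrm{opt}\})$, where $\mathrm{opt}$ is the optimal value. They asked whether knowing the DAGs permits a constant or logarithmic ratio, and how much must be known.

We answer these questions for polynomial-time algorithms. We give a deterministic polynomial-time online algorithm for arbitrary DAGs with competitive ratio $O(\min\{m,\log \mathrm{opt}/\log\log \mathrm{opt}\})$. It needs to know only how many subjobs a job has at each depth. Among algorithms with this information its ratio is optimal, even for out-forests.

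More information does not help an efficient algorithm. Under the Small Set Expansion Hypothesis (SSEH), no polynomial-time algorithm has ratio $o(\log \mathrm{opt}/\log\log \mathrm{opt})$, even offline. Along the way we show that SSEH implies the $k$-partite hypothesis of Bazzi and Norouzi-Fard. Independently of SSEH, any constant-factor approximation would give a PTAS for Densest $k$-Subgraph.

## 1 Introduction

A parallel program can be modeled as a DAG whose vertices are units of work and whose edges are dependences. When many such programs share a machine, a basic measure of service is the *maximum flow time*: the longest time that any program spends in the system.

With speed $1+\epsilon$, First-In-First-Out (FIFO) is constant-competitive for this objective [2]. Without extra speed the problem is much harder, because a scheduler on a fully loaded machine never recovers an idle slot. Agrawal, Moseley, Newman, and Pruhs [3] obtained a constant ratio for out-trees that are revealed on arrival. Agrawal, Druzgal, Prabhu, and Zhao [1] proved that the optimal ratio is $\Theta(\min\{m,\mathrm{opt}\})$ when subjobs are revealed only as they become ready.

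The latter paper ends with two questions. Can a scheduler that sees general DAGs achieve a constant, or at least a logarithmic, ratio? Would coarse information about future parallelism be enough? To our knowledge, $O(\min\{m,\mathrm{opt}\})$ was also the best polynomial-time guarantee for the *offline* problem. The only known hardness came from makespan and did not exceed a factor of 2 [12, 23].

We determine the best polynomial-time ratio as a function of $\mathrm{opt}$. Write $\lambda(x)=\log_2 x/\log_2\log_2 x$ for $x\ge16$, and $\lambda(x)=2$ for smaller $x$.

**Theorem 1.** *Assume SSEH. For every integer $k\ge2$ there is a number $L=k^{\Theta(k)}$ such that it is NP-hard to distinguish instances with $L\le\mathrm{opt}\le 11L$ from instances with $\mathrm{opt}>(k-1)L$. Hence, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm, online or offline, has ratio $o(\lambda(\mathrm{opt}))$.*

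The matching algorithm is online and needs little information. The *profile* of a job lists the number of its subjobs at each depth. A *profile-based* algorithm is told a job's profile on arrival and is otherwise non-clairvoyant.

**Theorem 2.** *There is a deterministic, polynomial-time, profile-based online algorithm for arbitrary DAG jobs with competitive ratio $O(\min\{m,\lambda(\mathrm{opt})\})$.*

For profile-based algorithms, this bound is tight without any complexity assumption.

**Theorem 3.** *Let $k\ge2$ and $m\ge4k$. For every deterministic or randomized profile-based algorithm there is an instance of out-forests with $\lambda(\mathrm{opt})=\Theta(k)$ on which its expected ratio is $\Omega(k)$.*

Finally, a constant ratio can be excluded without SSEH.

**Theorem 4.** *If maximum flow time for DAG jobs has a polynomial-time constant-factor approximation, then Densest $k$-Subgraph has a PTAS.*

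Khot [10] showed that there is no such PTAS unless $\mathrm{NP}\subseteq\bigcap_{\epsilon>0}\mathrm{BPTIME}(2^{n^\epsilon})$. A recent preprint of Rashkovits [21] weakens the assumption to $\mathrm P\ne\mathrm{NP}$, conditional on intermediate statements in the preprint [17]. Our proofs do not use these results.

The table gives the best ratio in terms of $\mathrm{opt}$ when $m$ is unrestricted.

| What the scheduler knows | Ratio | Source |
|---|---|---|
| Ready subjobs | $\Theta(\mathrm{opt})$ | [1] |
| Ready subjobs and profiles | $\Theta(\log\mathrm{opt}/\log\log\mathrm{opt})$ | Theorems 2 and 3 |
| The entire input, in polynomial time | $\Theta(\log\mathrm{opt}/\log\log\mathrm{opt})$ under SSEH | Theorems 1 and 2 |

Thus profiles improve the dependence on $\mathrm{opt}$ exponentially. Beyond that, even knowledge of all future jobs gains an efficient algorithm only a constant factor in the worst case.

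### 1.1 Technical Overview

**Bottlenecks at Every Scale.** Our hard job consists of wide layers separated by runs of narrow layers, with runs of $k$ geometrically growing lengths. Suppose that a schedule must traverse these layers in order. In any fully busy interval, one of $k$ alive jobs does a lot of work, so it passes through a long narrow run. During that run, another job does a lot of work and passes through a shorter run. After $k$ repetitions all the jobs are narrow at once, and a processor is idle. As in [1], idle slots accumulate into backlog.

**Hiding a Good Schedule.** For Theorem 1 we connect the layers by a graph for which two cases are hard to distinguish. In one case the layers must essentially be traversed in order. In the other they can be pipelined, which removes the bottlenecks. The vertices of this graph are sequences of small trees sampled from a small-set expansion instance. Its soundness follows from a short entropy and coupling argument.

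**The Algorithm: Slow Every Job Down.** We group jobs into batches and serve $\Theta(k)$ batches in round-robin order, giving each $\lceil m/k\rceil$ processor slots per turn. A batch can fail to use its turn only at the end of a level, which happens on an $O(1/k)$ fraction of its turns. With random starting delays, $k$ batches fail together with probability $k^{-\Omega(k)}$. For $k=\Theta(\lambda(\mathrm{opt}))$ this probability is small enough that a potential function can choose the delays online and avoid the event forever.

## 2 Preliminaries

**Jobs and Schedules.** We use the model of [1]. A job is a DAG of unit subjobs with an integer release time. A schedule assigns each subjob a timestep that is no earlier than the job's release and later than the timesteps of its predecessors. Each timestep holds at most $m$ subjobs, and each unused processor in it is an *idle slot*. A job whose last subjob is processed in timestep $t$ completes at time $t+1$. Its flow time is its completion time minus its release time. We write $F_{\max}$ for the largest flow time and $\mathrm{opt}$ for the minimum of $F_{\max}$.

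**Profiles.** The *level* of a subjob is the number of vertices on a longest path ending at it. A job's profile gives the size of each level, and its *depth* is the number of levels. A profile-based algorithm learns of an individual subjob, and of its incoming edges, only when the subjob is ready. It therefore knows the level of every ready subjob.

**The Work–Span Bound.** An instance is *$B$-bounded* if every job has depth at most $B$ and, for all $a\le b$, the jobs released in $[a,b]$ have at most $m(b-a+B)$ subjobs. Let $B(I)$ be the least such positive integer for instance $I$. Then $B(I)\le\mathrm{opt}$ [1, Section 2].

**Lists.** To *run a list from time $T_0$* is to process the entry in position $x=0,1,\dots$ in timestep $T_0+\lfloor x/m\rfloor$. Dummy entries become idle slots. The precedence constraints hold if, for every edge $u\to v$, entry $v$ follows $u$ with at least $m$ entries between them. This is a form of McNaughton's wrap-around rule [16].

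**Steady Instances.** Given $k\ge2$ and $W\ge m$, put $L=W/m$ and $N=kW$. A *steady instance* has jobs $J_0,\dots,J_{N-1}$ with $W$ subjobs each, and $J_i$ is released at time $\lfloor iL\rfloor$. Clearly $\mathrm{opt}\ge L$.

A job is *$D$-smooth* if it can be partitioned into possibly empty sets $A_1,\dots,A_{5D}$ such that every edge goes from an earlier set to a later one, and $|A_s|\ge m$ for $D<s\le4D$.

**Lemma 5.** *If all jobs of a steady instance are $D$-smooth for the same $D$, then $\mathrm{opt}\le11L$.*

*Proof.* Add dummy copies of $J_0$ with indices $-4,\dots,-1$ and $N,\dots,N+3$. Put the set $A_s$ of job $i$ in *round* $iD+s$. List all sets by round, and by job index within a round.

Consider two consecutive sets of a real job $i$, in rounds $t$ and $t+1$. At least two indices $j$ satisfy $D<t-jD<4D$, and all such indices lie within 3 of $i$. Take one with $j\ne i$. Both sets of job $j$ in these rounds have size at least $m$, and one of them lies between the two sets of job $i$. So running the list from time 0 respects precedence.

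Job $i$ is listed after all jobs of index at most $i-5$ and before all jobs of index at least $i+5$. Its positions therefore lie in $[iW,(i+9)W)$. It starts no earlier than its release and has flow time at most $9L+2\le 11L$. ∎

The next lemma is the backlog argument of [1] in the form that we need.

**Lemma 6.** *Consider a schedule of a steady instance and a positive integer $T\le L$. Suppose that every interval of $T$ timesteps whose processed subjobs all belong to some $k$ consecutive jobs contains an idle slot. Then $F_{\max}>(k-1)L$.*

*Proof.* Suppose that $F_{\max}\le(k-1)L$. A job $J_i$ processed during $[a,a+T)$ satisfies $a-(k-1)L<iL<a+L$. At most $k$ consecutive indices do so, and hence every interval of $T$ timesteps has an idle slot.

All jobs complete by time $(N+k-2)L\ge NT$, and at least $N$ slots are idle by then. Thus $NW+N\le(N+k-2)W$, contradicting $N=kW$. ∎

## 3 Lower Bound for Profile-Based Algorithms

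**The Layer Pattern.** Fix $k\ge2$ and $m\ge4k$, and let $K=40k^2$. A job has $K^k$ *wide* layers of $16km$ subjobs each. The $x$th wide layer is followed by a run of $K^{v}$ *narrow* layers, where $v$ is the largest integer in $\{0,\dots,k-1\}$ such that $K^v$ divides $x$. All narrow layers have the same size $\mu$, with $1\le\mu\le m/(4k)$.

At most $K^{k-v}$ runs have length $K^v$, so there are at most $kK^k$ narrow layers. The number of layers $D$ and the number of subjobs $W=mL$ satisfy
$$D\le 2kK^k,\qquad 8D\le16kK^k\le L\le17kK^k. \tag{1}$$
In particular, $\lambda(L)=\Theta(k)$. Put $\beta=1/(68k^2K^k)$, so that $\beta W\le m/(4k)$.

A schedule runs a job *in lockstep* if the following holds for all $d<D$ and all $t$. If at least a $\beta$ fraction of layer $d$ is unprocessed at the start of timestep $t$, then less than a $\beta$ fraction of layer $d+1$ has been processed by the end of timestep $t$.

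**Lemma 7.** *Consider a steady instance whose jobs have this layer pattern. Every schedule that runs all jobs in lockstep has $F_{\max}>(k-1)L$.*

*Proof.* The *front* of a job in timestep $t$ is its first layer of which at least a $\beta$ fraction is unprocessed at the start of $t$, if such a layer exists.

Every layer before the front has less than a $\beta$ fraction left. Applying the lockstep condition to successive layers shows that every layer after the front has less than a $\beta$ fraction processed by the end of the timestep. Consequently:

- the front advances by at most one layer per timestep; and
- fewer than $\beta W\le m/(4k)$ subjobs outside the front are processed in each timestep.

Call a job *thin* in a timestep if its front is narrow or does not exist. A thin job receives fewer than $m/(2k)$ processors.

We verify the hypothesis of Lemma 6 with $T=K^k$. Suppose that an interval $I_0$ of $K^k$ timesteps is fully busy and that at most $k$ jobs are processed in it. We construct intervals $I_0\supseteq I_1\supseteq\dots\supseteq I_k$ with $|I_j|=K^{k-j}$ such that $j$ of these jobs are thin throughout $I_j$.

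Given $I_j$ with $j<k$, put $v=k-j-1$. Some job $J$ receives at least $m|I_j|/k$ slots in $I_j$, so it is not one of the $j$ thin jobs. In each timestep, fewer than $m/(2k)$ of its slots go to anything other than a wide front. The number of its slots that go to wide fronts therefore exceeds
$$\frac{m|I_j|}{2k}=20km\,K^v>16km\,K^v .$$
Hence the front of $J$ visits at least $K^v+1$ consecutive wide layers during $I_j$. One of the first $K^v$ of them has index divisible by $K^v$, and is followed by at least $K^v$ narrow layers. The front spends at least one timestep on each of these. We thus obtain $K^v$ consecutive timesteps of $I_j$ in which $J$ is thin, and we take them as $I_{j+1}$.

In the single timestep of $I_k$, all $k$ jobs are thin and fewer than $m/2$ processors are busy. This is a contradiction. ∎

*Proof of Theorem 3.* Take $\mu=1$. Following [1], each layer has one *key* subjob, which is the parent of every subjob in the next layer. The jobs are out-forests, and their profiles do not depend on the choice of keys.

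Each job is $D$-smooth. Put the key of layer $d$ in $A_d$, and divide the other subjobs evenly among $A_{D+1},\dots,A_{4D}$. These subjobs are leaves, and by (1) there are at least $3Dm$ of them. Lemma 5 gives $L\le\mathrm{opt}\le11L$.

Against a deterministic algorithm, the adversary chooses as key a subjob processed in the timestep that finishes its layer. This is consistent with everything the algorithm has seen. The resulting schedule is in lockstep, so $F_{\max}>(k-1)L$ by Lemma 7.

For randomized algorithms we use the repetition argument of [1]. Let $\mathcal I$ be the finite set of instances obtained from all choices of keys. Concatenate $|\mathcal I|$ independent uniform samples from $\mathcal I$, with gaps of at least $(k+11)L$ between them. The optimum remains at most $11L$.

Fix a deterministic algorithm. If no flow time has yet exceeded $(k-1)L$, the next sample arrives at an empty system. With probability at least $1/|\mathcal I|$, it is an instance on which the algorithm's continuation exceeds this flow time. Hence $\mathbb E[F_{\max}]\ge(1-1/e)(k-1)L$, and Yao's principle finishes the proof. ∎

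## 4 Lower Bound for Polynomial-Time Algorithms

We now replace the hidden keys by a structure that is fully visible but computationally hard to find.

Represent a regular weighted graph on a set $V$ of $n$ vertices by its symmetric stochastic matrix $G$. A *random edge* $(u,v)$ has $u$ uniform and $v$ drawn from row $u$ of $G$. The expansion of $S\subseteq V$ is $\Phi(S)=\Pr[v\notin S\mid u\in S]$. We use the following form of the hypothesis of Raghavendra and Steurer [19], which is equivalent to the original by [20]; see also [13].

**Small Set Expansion Hypothesis.** *For all $\eta>0$ and $\Lambda\ge1$ there is $\delta>0$ such that it is NP-hard to distinguish the following cases.*

- *YES: some set $S$ of $\delta n$ vertices has $\Phi(S)\le\eta$.*
- *NO: every set $S$ with $\delta n/\Lambda\le|S|\le\Lambda\delta n$ has $\Phi(S)\ge1-\eta$.*

A random set of $\delta n$ vertices shows that a NO instance requires $\delta\le\eta+1/n$. We may therefore assume that $\delta\le2\eta$.

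### 4.1 A Hard Layered Graph

**Lemma 8.** *Assume SSEH, and fix integers $D,Q\ge2$ and a constant $\beta\in(0,1/2)$. Consider graphs with layers $V_1,\dots,V_D$, a probability measure on each layer, and edges directed from each layer to the next. It is NP-hard to distinguish the following cases.*

- *YES: the vertices have labels in $\{0,\dots,Q-1\}$ that do not decrease along edges, and each label has measure at least $(1-\beta)/Q$ in each layer.*
- *NO: for all $i<D$, any sets $X\subseteq V_i$ and $Y\subseteq V_{i+1}$ of measure at least $\beta$ are joined by an edge.*

Up to rounding the measures, the conclusion is the $k$-partite hypothesis of Bazzi and Norouzi-Fard [5].

**Parameters.** Choose the following constants in order.

1. An integer $c\ge1$ such that the Poisson distribution with mean $c$ gives no value probability more than $\beta/(2Q)$.
2. An integer $b\ge2$ such that $\epsilon=1/b$ satisfies $5\epsilon D(c+1)\le\beta/(4Q)$.
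3. An even integer $\Lambda>12\ln(1/\beta)/(\epsilon^3\beta)$.
4. A number $\eta>0$ that is sufficiently small in terms of all the preceding constants.

Let $\delta\le2\eta$ be given by SSEH. Put $s=\lceil c/\delta\rceil$ and $s_i=s-(i-1)\lceil5\epsilon s\rceil$. These are positive constants, and $c\le s\delta\le c+1$.

**The Construction.** Given $G$, we define spaces $(\Omega_i,\nu_i)$ of labeled trees. Let $\Omega_1=V$, with the uniform measure. An element of $\Omega_{i+1}$ consists of a root $u\in V$ and $b$ *subtrees* from $\Omega_i$. To sample from $\nu_{i+1}$, choose $u$ uniformly. Then, independently for each subtree, choose its root from row $u$ of $G$ and choose the rest from $\nu_i$ conditioned on that root. Each subtree has marginal distribution $\nu_i$, and each edge of the tree is distributed as a random edge of $G$.

Let $V_i=\Omega_i^{s_i}$, with the product measure. There is an edge from $x\in V_i$ to $y\in V_{i+1}$ if one can select one subtree from each tree of $y$ so that the selected trees, in order, form a subsequence of $x$. The construction takes polynomial time.

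*Proof of the YES case.* Call a tree *marked* if all its vertices lie in $S$. Let $R(x)$ count the marked trees in the sequence $x$. Every subtree of a marked tree is marked, so $R(x)\ge R(y)$ for every edge $x\to y$.

A tree has at most $b^D$ edges, and each leads from $S$ to its complement with probability at most $\eta\delta$. A tree from $\nu_i$ is therefore marked with some probability $p_i\in[\delta(1-\eta b^D),\delta]$.

On $V_i$, the variable $R$ is binomial with parameters $s_i$ and $p_i$. By the standard Poisson approximation, its total variation distance from the Poisson distribution with mean $c$ is at most
$$s_ip_i^2+|s_ip_i-c|\le5\epsilon D(c+1)+O(\eta)\le\frac{\beta}{2Q}.$$
Here the constant in $O(\eta)$ depends only on parameters chosen before $\eta$.

By the choice of $c$, the nonnegative integers can be split into $Q$ intervals, each of Poisson measure at least $(1-\beta/2)/Q$. Number the intervals from highest to lowest, and label $x$ by the interval containing $R(x)$. This labeling has both required properties. ∎

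For the NO case, we first show that two subtrees of a random tree rarely fall in the same small set.

**Claim 9.** *In the NO case, let $Z\subseteq\Omega_i$ satisfy $\nu_i(Z)\le\Lambda\delta/2$. A tree drawn from $\nu_{i+1}$ has two or more subtrees in $Z$ with probability at most $b^2\eta\Lambda\delta$.*

*Proof.* Let $h(u)$ be the probability of $Z$ under $\nu_i$ conditioned on root $u$, and let $f=Gh$. Two specified subtrees both lie in $Z$ with probability $\mathbb E[f^2]=\mathbb E[f\cdot Gh]$.

Both $f$ and $h$ take values in $[0,1]$ and have mean at most $\Lambda\delta/2$. Over all such pairs of functions, the bilinear form $\mathbb E[f\cdot Gh]$ is maximized by the indicators of two sets of size at most $\Lambda\delta n/2$. Their union lies in a set of size exactly $\Lambda\delta n$. A random edge has both ends in that set with probability at most $\eta\Lambda\delta$. A union bound over pairs of subtrees proves the claim. ∎

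*Proof of the NO case.* Fix $X\subseteq V_i$ of measure at least $\beta$, and write $\nu=\nu_i$. Let $y_1,y_2,\dots$ be independent samples from $\nu_{i+1}$, and let $y=(y_1,\dots,y_{s_{i+1}})$. We construct a random $x\in X$ such that $x\to y$ is an edge with probability greater than $1-\beta$. It follows that the vertices with no edge from $X$ have measure less than $\beta$, as required.

Let $\pi$ be the measure $\nu^{s_i}$ conditioned on $X$. We generate $x_1,\dots,x_{s_i}$ in order. At step $t$, let $\phi_t\nu$ be the distribution of the $t$th coordinate under $\pi$, given $x_1,\dots,x_{t-1}$. Put
$$Z_t=\{\omega\in\Omega_i:\phi_t(\omega)<1-\epsilon\}.$$
Call step $t$ *regular* if $\nu(Z_t)\le\Lambda\delta/2$.

At every step, toss a fresh coin that shows heads with probability $(1-\epsilon)^2$. If the step is regular and the coin shows heads, *read* the next unread tree of $y_1,y_2,\dots$. The read *fails* if two or more subtrees of that tree lie in $Z_t$. Otherwise, let $x_t$ be a uniformly random one of its subtrees outside $Z_t$, of which there are at least $b-1$.

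Given the whole history, the probability that a successful read sets $x_t=\omega$ is zero for $\omega\in Z_t$. For $\omega\notin Z_t$, it is at most
$$(1-\epsilon)^2\,\frac{b}{b-1}\,\nu(\omega)=(1-\epsilon)\nu(\omega)\le\phi_t(\omega)\nu(\omega).$$
When there is no successful read, we can therefore draw $x_t$ from the leftover mass, so that its overall distribution given the history is exactly $\phi_t\nu$. Thus $x$ has distribution $\pi$, and in particular $x\in X$.

We bound the probabilities of three bad events.

*Some read fails.* By Claim 9, this has probability at most $sb^2\eta\Lambda\delta\le(c+1)b^2\Lambda\eta<\beta/3$.

*More than $4\epsilon s$ coins show tails.* The number of tails has mean and variance at most $2\epsilon s$. By Chebyshev's inequality, this event has probability at most $1/(2\epsilon s)\le\eta/\epsilon<\beta/3$.

*More than $\epsilon s$ steps are irregular.* The chain rule for relative entropy gives
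$$\sum_t\mathbb E\Big[\sum_\omega\nu(\omega)\big(\phi_t(\omega)\ln\phi_t(\omega)-\phi_t(\omega)+1\big)\Big]=\ln\frac1{\nu^{s_i}(X)}\le\ln\frac1\beta .$$
The function $\phi\ln\phi-\phi+1$ is nonnegative, and it is at least $\epsilon^2/2$ when $\phi<1-\epsilon$. Hence $\mathbb E\sum_t\nu(Z_t)\le2\ln(1/\beta)/\epsilon^2$. If more than $\epsilon s$ steps are irregular, then $\sum_t\nu(Z_t)>\epsilon s\Lambda\delta/2\ge\epsilon\Lambda/2$. By Markov's inequality, this has probability at most $4\ln(1/\beta)/(\epsilon^3\Lambda)<\beta/3$.

If none of these events occurs, there are at least $s_i-5\epsilon s\ge s_{i+1}$ reads, all successful. The first $s_{i+1}$ of them witness the edge $x\to y$. This completes the proof of Lemma 8. ∎

### 4.2 From Layered Graphs to Schedules

*Proof of Theorem 1.* Given $k$, take $D$ and $\beta$ from Section 3 and put $Q=4D$. Apply Lemma 8 with $\beta/2$ in place of $\beta$. Let
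$$\mu=\lceil2Q/\beta\rceil\cdot\max_i|V_i|\qquad\text{and}\qquad m=4k\mu .$$

We build a job with the layer pattern of Section 3. In layer $d$, replace each vertex of $V_d$ by a number of copies that is within 1 of its measure times the prescribed layer size. Round these numbers so that they sum to that size. Join two copies whenever their originals are joined. For every subset of $V_d$, the fraction of the layer formed by its copies is within $\beta/(2Q)$ of its measure.

Form a steady instance from this job. It has polynomial size, and $L=W/m=k^{\Theta(k)}$ depends only on $k$.

In the YES case, each label occupies at least a $(1-\beta)/Q\ge1/(2Q)$ fraction of each layer. Put the subjobs of layer $d$ with label $q$ in $A_{d+q}$. Every edge goes from an earlier set to a later one. For $D<s\le4D$, the set $A_s$ contains one label class from every layer, so (1) gives $|A_s|\ge W/(8D)\ge m$. The job is $D$-smooth, and $L\le\mathrm{opt}\le11L$ by Lemma 5.

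In the NO case, any $\beta$ fraction of a layer consists of copies of a vertex set of measure at least $\beta/2$. So any $\beta$ fraction of layer $d$ contains a predecessor of some member of any $\beta$ fraction of layer $d+1$. Every feasible schedule is therefore in lockstep, and $\mathrm{opt}>(k-1)L$ by Lemma 7.

Since $\lambda(\mathrm{opt})=\Theta(k)$ in the YES case, an algorithm with ratio $o(\lambda(\mathrm{opt}))$ would separate the cases for a sufficiently large constant $k$. ∎

## 5 An Optimal Polynomial-Time Algorithm

Let $\kappa(B)$ be the least positive integer $k$ with $k^k\ge2kB\cdot256^k$. This function is nondecreasing, and $\kappa(B)=O(\lambda(B))$. Define
$$f(B)=309\,B\min\{m,\kappa(B)\}.$$

### 5.1 Delayed Round-Robin

**Theorem 10.** *Given $B$, a deterministic profile-based online algorithm schedules every $B$-bounded instance with $F_{\max}\le f(B)$.*

Put $k=\min\{m,\kappa(B)\}$ and $w=\lceil m/k\rceil$. Then $m/k\le w\le2m/k$.

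**Padded Batches.** Batches $0,\dots,5k-1$ contain no jobs. For $i\ge5k$, batch $i$ contains the jobs released in $[11B(i-5k),\,11B(i-5k+1))$. Let $W_i$ be the number of subjobs in batch $i$, and define
$$P_0=0,\qquad P_{i+1}=\max\{P_i+W_i,\ 11mB(i+1)\}.$$
Add isolated dummy subjobs to bring the size of batch $i$ to $P_{i+1}-P_i$.

If $j\le i$ is the last index with $P_j=11mBj$, then $P_i=P_j+W_j+\dots+W_{i-1}$. Since the instance is $B$-bounded, it follows that
$$11mBi\le P_i\le11mBi+mB. \tag{2}$$
Every padded batch therefore has between $10mB$ and $12mB$ subjobs.

**Quanta and Rounds.** Regard a batch as one DAG. Cut each of its levels into *full quanta* of $w$ subjobs and at most one smaller *partial quantum*, and order the quanta by level. A batch has at most $B$ partial quanta. Its total number of quanta is at least $10mB/w\ge5kB$ and at most $12mB/w+B\le13kB$.

We give batch $i$ a *delay* $\xi_i\in\{0,\dots,kB-1\}$ and place its quanta in consecutive *rounds*, starting with round $iB+\xi_i$. Rounds only order the quanta; they are not timesteps. Whatever the delay, batch $i$ uses only rounds in $[iB,(i+14k)B)$, and it has a quantum in every round of its *core*
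$$C_i=[(i+k)B,\ (i+5k)B).$$
Every round $t\ge5kB$ lies in exactly $4k$ cores.

For $t\in C_i$, let $a_i(t)$ count the batches $j\le i$ with $t\in C_j$. Let $h_i(t)$ count those among them whose quantum in round $t$ is partial. Define
$$\Psi_i=\sum_{t\in C_i}k^{h_i(t)}\,4^{-a_i(t)}.$$

**The Algorithm.**

1. When batch $i$ is known, pad it and cut it into quanta.
2. With the earlier delays fixed, choose $\xi_i$ to minimize $\Psi_i$.
3. List all quanta by round, and by batch index within a round.
4. Run the list from time $T_0=99kB$.

A real entry of the list names only a job and a level. When its time comes, the algorithm processes any unprocessed subjob of that job at that level. Thus the list can be built from profiles alone.

**Lemma 11.** *In every round $t\ge5kB$, at most $k$ of the $4k$ batches whose cores contain $t$ have a partial quantum.*

*Proof.* If $k=m$, then $w=1$ and there are no partial quanta. So assume that $k=\kappa(B)$.

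Suppose that $\xi_i$ were uniformly random. For a fixed $t\in C_i$, distinct delays place distinct quanta in round $t$. The quantum there is therefore partial with probability at most $B/(kB)=1/k$. Adding batch $i$ multiplies the term for $t$ by $k/4$ if the quantum is partial, and by $1/4$ otherwise. The expected factor is at most $1/2$.

For $i\ge1$, the terms for $t\in C_i\cap C_{i-1}$ sum to at most $\Psi_{i-1}$ before batch $i$ is added. The other $B$ rounds of $C_i$ lie in no earlier core, so each of their terms starts at 1. The minimizing delay hence gives
$$\Psi_0\le2kB,\qquad \Psi_i\le\tfrac12(\Psi_{i-1}+B).$$
By induction, $\Psi_i\le2kB$ for all $i$.

Let $i$ be the last batch whose core contains $t$. Then $a_i(t)=4k$, and so $k^{h_i(t)}\le2kB\cdot4^{4k}\le k^k$. ∎

**Lemma 12.** *For $i\ge5k$, at least $m$ entries separate any two consecutive quanta of batch $i$ in the list.*

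*Proof.* Let the quanta lie in rounds $t$ and $t+1$, so that $t\ge5kB$. At least $4k-2$ other batches have both rounds in their cores. Each of them has a quantum between the two given ones: in round $t$ if its index exceeds $i$, and in round $t+1$ otherwise.

If $k\ge2$, Lemma 11 shows that at least $4k-2-2k\ge k$ of these quanta are full. If $k=1$, then $m=1$ and all of them are full. In both cases they contain at least $kw\ge m$ entries. ∎

*Proof of Theorem 10.* By Lemma 12, each quantum of a batch finishes before the next begins. So every level is entirely ready when its first entry is reached.

We next check that the algorithm is online. Consider an entry in round $t$, and put $u=\lfloor t/B\rfloor$. All batches $j\le u-14k$ end before round $t$. By (2), the entry has position at least $11mB(u-14k+1)$. It is therefore processed no earlier than
$$T_0+11B(u-14k+1)=11B(u-5k+1).$$
By this time all jobs of batches $0,\dots,u$ have been released. These batches determine the list through round $t$, and they include the entry's own batch.

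Finally, an entry of batch $i$ is preceded only by entries of batches with index less than $i+14k$. By (2), it completes by time $T_0+11B(i+14k)+B$. Its job was released no earlier than $11B(i-5k)$. The flow time is at most $99kB+209kB+B\le309kB$. ∎

### 5.2 Removing the Knowledge of $B$

*Proof of Theorem 2.* Let $B_t$ be the work–span bound of the jobs released by time $t$. It is nondecreasing in $t$ and can be computed from profiles. Assign each job released at time $t$ to *phase* $\lceil\log_2B_t\rceil$.

The jobs of phase $p$ form a $2^p$-bounded instance. Schedule them by Theorem 10, starting the clock at their first release, and postpone that schedule by $\sum_{q<p}f(2^q)$ timesteps.

Different phases do not overlap. Indeed, if the first job of phase $p$ is released at time $r$, then phase $p$ starts no earlier than $r+\sum_{q<p}f(2^q)$. All jobs of earlier phases were released before $r$ and are complete by that time.

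Since $f(2B)\ge2f(B)$, a job of phase $p$ has flow time at most $\sum_{q\le p}f(2^q)\le2f(2^p)$. Moreover, $2^p<2B(I)$. Thus
$$F_{\max}=O\big(B(I)\min\{m,\lambda(B(I))\}\big), \tag{3}$$
and $B(I)\le\mathrm{opt}$ gives the competitive ratio.

Choosing a delay requires evaluating a sum of $4kB$ terms for each of $kB$ candidates. Here $B$ is at most twice the number of released subjobs. Each timestep therefore takes time polynomial in $m$ and the size of the input so far. Whenever no job is alive, we restart the algorithm at the next release, so long gaps between releases cost nothing. ∎

*Remark.* Join consecutive layers of the job in Section 3 completely. The job is then series-parallel, and every schedule is in lockstep. The steady instance has $B(I)\le L+2$ but $\mathrm{opt}>(k-1)L$. So (3) also gives the worst-case gap between the optimum and the work–span bound, up to a constant factor.

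## 6 No Constant Ratio without a PTAS for Densest $k$-Subgraph

In Densest $k$-Subgraph we are given a graph $H$ and an integer, denoted here by $z\ge2$. We seek $z$ vertices that induce as many edges as possible. We first convert this to a bipartite problem, in the spirit of [6, 10]. A *hole* in a bipartite graph with sides $X,Y$ is a pair $X'\subseteq X$, $Y'\subseteq Y$ with no edge between them.

**Lemma 13.** *Fix $\gamma\in(0,1/5)$ and $C\ge1$. Given $H$, $z$, and an integer $1\le e\le|E(H)|$, one can construct in polynomial time a bipartite graph with sides $X,Y$ and positive integers $a\le|X|/2$ and $b\le|Y|/2$ such that:*

1. *If some $z$ vertices of $H$ induce at least $e$ edges, there is a hole with sides of sizes $a$ and $b$.*
2. *From any hole with sides of sizes at least $a/C$ and $b/C$, one can find in polynomial time $z$ vertices that induce at least $(1-5\gamma)e$ edges.*

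*Proof.* Use linear hashing over a prime field to obtain a polynomial-size family $\mathcal T$ of subsets of $V(H)$. A uniform member of $\mathcal T$ contains the vertices pairwise independently, each with probability $p$, where $\gamma/8\le pz\le\gamma/4$.

Choose a constant $r$ with $(1-\gamma^2/16)^r<1/C$. Let $X=\mathcal T^r$ and $Y=E(H)^r$. Join two tuples if some set of the first contains an endpoint of some edge of the second. Put $a=\lceil(1-pz)^r|X|\rceil$ and $b=e^r$.

For part 1, let $S$ be the given vertex set. At least $a$ tuples of $X$ avoid $S$, and at least $b$ tuples of $Y$ lie inside $S$. These tuples form a hole.

For part 2, let $(X',Y')$ be the hole, and let $Z$ be the set of all endpoints of edges occurring in $Y'$. Then $Z$ induces at least $(b/C)^{1/r}\ge(1-\gamma)e$ edges.

Suppose that $|Z|\ge(1+\gamma)z$. Apply inclusion–exclusion to a subset of $Z$ of size $\lceil(1+\gamma)z\rceil\le2z$. A uniform member of $\mathcal T$ meets $Z$ with probability at least
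$$(1+\gamma)pz-2(pz)^2\ge pz+\gamma^2/16 .$$
All tuples in $X'$ avoid $Z$, so $|X'|\le(1-\gamma^2/16)^ra<a/C$, a contradiction. Hence $|Z|<(1+\gamma)z$.

If $|Z|\le z$, add arbitrary vertices. Otherwise, repeatedly delete a vertex of minimum degree until $z$ remain. This retains at least a $z(z-1)/(|Z|(|Z|-1))\ge1-4\gamma$ fraction of the edges.

Finally, add $a$ vertices to $X$ and $b$ vertices to $Y$, each adjacent to the entire opposite side. This ensures the size conditions and changes no hole with two nonempty sides. ∎

*Proof of Theorem 4.* Let the approximation ratio be $\rho$, and fix an integer $k\ge11\rho+1$. Apply Lemma 13 with $C=8k$, trying every value of $e$. It suffices to show that, when $e$ is optimal, the approximation algorithm lets us find a hole as in part 2. Put $m=4kab|Y|$.

**Blocks.** A *bar* is a sequence of $\ell$ layers of equal width, with consecutive layers joined completely. A *block of scale $\ell$* contains:

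- for each $x\in X$, a bar of width $m/a$;
- for each $y\in Y$, a chain of $\ell$ subjobs followed by a bar of width $m/b$; and
- for each edge $xy$, edges from the last layer of the bar of $x$ to the start of the chain of $y$.

The block has $\Gamma m\ell$ subjobs, where $1\le\Gamma\le|X|+|Y|+1$ does not depend on $\ell$.

**The Instance.** Put $T_0=1$, $T_j=4k\lceil\Gamma\rceil T_{j-1}^2$, and $T=T_k$. For $1\le j\le k$, a job of *type $j$* is the series composition of $5T/T_{j-1}$ blocks of scale $T_{j-1}$. Every job has $W=5T\Gamma m$ subjobs, so $L\ge T$. Form a steady instance in which $J_i$ has type $1+(i\bmod k)$. Since $k$ is constant, the instance has polynomial size.

**A Good Schedule.** Let $(X^*,Y^*)$ be the hole from part 1. Order a block in four stages, each consisting of $\ell$ antichains:

1. the bars of $X\setminus X^*$;
2. the bars of $X^*$ and the chains of $Y^*$;
3. the bars of $Y^*$ and the chains of $Y\setminus Y^*$;
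4. the bars of $Y\setminus Y^*$.

This order respects precedence, and each antichain has at least $m$ subjobs. Every job thus splits into $20T$ such antichains and is $4T$-smooth. By Lemma 5, the approximation algorithm returns a schedule with $F_{\max}\le11\rho L\le(k-1)L$.

**Extracting a Hole.** For each block in this schedule, let $t$ be the first timestep at whose start fewer than $a/C$ of its $X$-bars are unfinished. Let $X'$ index the $X$-bars that are unfinished at the start of timestep $t-1$. Let $Y'$ index the chains that start before timestep $t$. Then $(X',Y')$ is a hole with $|X'|\ge a/C$. If $|Y'|\ge b/C$ for some block, we are done.

Suppose that this never happens. Call a timestep *light* for a job if the job receives at most $m/(2k)$ processors in it. During timesteps $t,\dots,t+\ell-1$, the block has begun and is unfinished, and no bar of $Y\setminus Y'$ can run. In each of these timesteps the job receives at most
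$$\frac aC\cdot\frac ma+\frac bC\cdot\frac mb+|Y|\le\frac m{2k}$$
processors. So the execution of every block of scale $\ell$ includes $\ell$ consecutive light timesteps.

Fix one job of each type. We claim that every interval of $T_j$ timesteps contains a timestep that is light for the fixed jobs of types $1,\dots,j$. This is trivial for $j=0$.

For $j\ge1$, split the interval into $4k\lceil\Gamma\rceil T_{j-1}$ subintervals of length $T_{j-1}$. By induction, each contains a timestep that is light for the types below $j$. If one of these timesteps is also light for type $j$, the claim holds. Otherwise, the job of type $j$ processes more than $2\Gamma mT_{j-1}$ subjobs in the interval, and hence an entire block. The $T_{j-1}$ consecutive light timesteps of that block contain, again by induction, a timestep that is light for the types below $j$. This proves the claim.

Any $k$ consecutive jobs have distinct types. The claim for $j=k$ therefore verifies the hypothesis of Lemma 6, which gives $F_{\max}>(k-1)L$. This contradiction shows that some block yields the required hole. ∎

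## 7 Related Work

For jobs released together, maximum flow time equals makespan, and list scheduling is a 2-approximation [8]. Beating $4/3$ is NP-hard [12], and Svensson [23] ruled out $2-\epsilon$ under a variant of the Unique Games Conjecture. For fixed $m$, recent work solves the unit-job makespan problem in polynomial time; see Jansen [9]. Our reductions use a polynomially large $m$.

For jobs arriving over time, the closest works are [1] and [3]. Besides the results already described, they prove logarithmic bounds for FIFO when jobs arrive only at multiples of $\mathrm{opt}$. Theorem 2 allows arbitrary arrivals. The use of hidden keys and of accumulating idle slots in Section 3 follows [1].

Random delays are a standard tool in packet routing and job shop scheduling [11, 22], and our potential is a pessimistic estimator in the sense of Raghavan [18]. Jobs operating at widely separated time scales appear in the shop scheduling lower bounds of Feige and Scheideler [7] and Mastrolilli and Svensson [15].

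Bansal and Khot [4] proved the two-layer case of Lemma 8 under their variant of the Unique Games Conjecture, and Svensson [23] applied it to makespan. Manurangsi [13] obtained a closely related two-layer gap from SSEH. Bazzi and Norouzi-Fard [5] conjectured the many-layer case. They observed that imperfect completeness prevents one from simply stacking copies of the bipartite graph. Our trees avoid this obstacle, since a marked tree can have only marked subtrees. Sampling $\Theta(1/\delta)$ vertices at a time comes from [19, 20], and the coordinate-by-coordinate coupling is in the spirit of Marton [14].

## 8 Conclusions

Under SSEH, the best polynomial-time ratio for maximum flow time of DAG jobs, as a function of $\mathrm{opt}$, is $\Theta(\log\mathrm{opt}/\log\log\mathrm{opt})$, both online and offline. Profiles alone suffice to attain it. A logarithmic ratio is therefore possible for general DAGs, while an efficient constant ratio is not.

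Theorems 1 and 4 are computational and do not constrain clairvoyant algorithms with unlimited running time. Theorem 1 is tight in terms of $\mathrm{opt}$, and we do not determine the best ratio in terms of the input size. We also leave open whether series-parallel DAGs admit a constant ratio in polynomial time. By the remark in Section 5, an analysis of such an algorithm would need a stronger lower bound than work and span.
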